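\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand\ceil[1]{\left\lceil #1\right\rceil}

\title{A short proof of the optimal chromatic bound for\\ ($P_7$, even-hole)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Zhou and Chang showed, by a long case analysis, that every even-hole-free graph $G$ with no induced path on seven vertices satisfies $\chi(G)\le\ceil{\frac54\omega(G)}$. We give a much shorter, self-contained proof. In the main case every hole has length five. We arrange all vertices of a minimal counterexample into five cyclically ordered parts, and then color the graph by a single greedy procedure.
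\end{abstract}

\section{Introduction}

A graph is \emph{$(H_1,\dots,H_m)$-free} if none of the $H_j$ is an induced subgraph of it. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$, and $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. A \emph{hole} is an induced cycle of length at least four.

Chudnovsky and Seymour \cite{CS23} proved that graphs without even holes satisfy $\chi\le2\omega-1$. Better bounds are known when one more induced subgraph is excluded.
\begin{itemize}
\item[(Pan)] Excluding a hole with a pendant edge gives $\chi\le\ceil{\frac32\omega}$ \cite{CCH18}.
\item[(Cap)] Excluding a hole with a triangle on one edge gives $\chi\le\ceil{\frac54\omega}$ \cite{CXX}.
\item[($P_6$)] Excluding $P_6$ gives $\chi\le\ceil{\frac54\omega}$ \cite{KM19}.
\item[(Diamond)] Excluding $K_4$ minus an edge gives $\chi\le\omega+1$ \cite{KMV09}.
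\end{itemize}
The subject of this paper is the following extension of the third result.

\begin{theorem}[Huang, Zhou and Chang \cite{HZC}]\label{thm:main}
If $G$ has no even hole and no induced $P_7$, then $\chi(G)\le\ceil{\frac54\omega(G)}$.
\end{theorem}

\noindent{\bf Remark.} Replacing the vertices of $C_5$ by cliques of equal size gives graphs that attain the bound. The proof in \cite{HZC}, the only one we know of, occupies eleven sections and colors many configurations separately. We use no result of \cite{HZC} and no structure theorem.

\medskip
\noindent{\bf Proof sketch.} A minimal counterexample with an induced $C_7$ is very rigid and is handled directly. Otherwise all holes have length five. We then partition the \emph{whole} vertex set into parts $V_0,\dots,V_4$, with edges only inside a part or between cyclically consecutive parts. Call a vertex a \emph{top} if it is adjacent to the rest of its part, and a \emph{leaf} otherwise. For a suitable partition, the tops form five cliques with nested neighborhoods, and leaves in different parts are non-adjacent. We color the tops so that certain prescribed sets receive the same colors. This leaves enough room to color the leaves greedily.

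\medskip
\noindent{\bf Technical highlights.} Three things make the proof short. First, the parts need not be cliques or even connected, so the attachments that \cite{HZC} treats one at a time are all absorbed into them. Second, one exchange of vertices between parts removes the only troublesome configuration (Lemma~\ref{lem:untwist}). Third, one flexible coloring lemma (Lemma~\ref{lem:ring}) serves in all remaining cases.

Several ideas are borrowed. From \cite{HZC} we take the start from a $C_5$ with the fewest complete vertices, its growth into a maximal structure, the count of four large cliques inside one clique, and the idea of precoloring. The division into tops and leaves also has a counterpart there, as do several of our local arguments with forbidden paths. Deleting a $5$-colorable subgraph that meets each maximal clique four times is a device from \cite{KM19,HZC}. The tops essentially form a \emph{ring} in the sense of \cite{BPV19}. The bound for rings is due to Maffray, Penev and Vu\v{s}kovi\'c \cite{MPV}, and Lemma~\ref{lem:ring} is a precoloring version of it. Lemma~\ref{lem:C7} is a form of a theorem of Penev \cite{Penev}, which we reprove.

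\medskip
\noindent{\bf Paper organization.} Section~\ref{sec:pre} collects the tools and Section~\ref{sec:C7} treats graphs with an induced $C_7$. Sections~\ref{sec:wreath}--\ref{sec:twist} build the partition, and Section~\ref{sec:color} colors it.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and a vertex set is identified with the subgraph it induces. We write $N_X(v)=N(v)\cap X$ and $N[v]=N(v)\cup\{v\}$. For a set $R$, $N(R)$ consists of the vertices outside $R$ with a neighbor in $R$, and $N_X(R)=N(R)\cap X$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A vertex $u$ \emph{dominates} $v$ if $N[v]\subseteq N[u]$. Two sets are \emph{nested} if one contains the other. A \emph{path through $X$} is an induced path whose ends are outside $X$ and whose interior is a non-empty subset of $X$. Length counts edges.

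We use two facts about $C_4$-free graphs without comment. The common neighbors of two non-adjacent vertices form a clique. Two adjacent vertices outside a clique have nested neighborhoods in it.

\begin{lemma}[\cite{Wolk}]\label{lem:wolk}
A connected $(P_4,C_4)$-free graph has a universal vertex.
\end{lemma}
\begin{proof}
Let $u$ have maximum degree. If $u-v-w$ is an induced path, then $u$ has a neighbor $u'\notin N[v]$, and $u',u,v,w$ induce a $P_4$ or a $C_4$.
\end{proof}

Suppose Theorem~\ref{thm:main} fails, and fix a counterexample $G$ with the fewest vertices. Put
\[\omega=\omega(G),\qquad s=\ceil{\omega/4},\qquad k=\omega+s=\ceil{5\omega/4}.\]
Thus $\omega\le4s$, and every proper induced subgraph of $G$ is $k$-colorable, while $G$ is not.

\begin{lemma}[Minimal counterexample]\label{lem:min}
$G$ has a hole, no universal vertex, and no (possibly empty) clique cutset. If $N(v)\setminus X$ is a clique, then $|N_X(v)|>s$.
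\end{lemma}
\begin{proof}
A graph without holes has $\chi=\omega$ \cite{Dirac}. Deleting a universal vertex lowers $\ceil{5\omega/4}$ by at least one. Colorings can be glued along a clique cutset. Finally, every vertex $v$ has at least $k$ neighbors, and at most $\omega-1$ of them lie in one clique.
\end{proof}

In the next lemma, and from Section~\ref{sec:wreath} on, indices are taken modulo $5$.

\begin{lemma}[Coloring a ring]\label{lem:ring}
Let $T_0,\dots,T_4$ be disjoint, possibly empty cliques, with $T_i$ anticomplete to $T_{i+2}$. Suppose each $T_i$ is ordered so that neighborhoods in $T_{i-1}\cup T_{i+1}$ weakly decrease under inclusion. Divide $k$ colors into ordered lists $\Sigma_0,\dots,\Sigma_4$ with
\[|\Sigma_i|\le k-\omega(T_{i+2}\cup T_{i-2}),\]
and put $c_i=|\Sigma_{i-1}|+|\Sigma_{i+1}|$. Color the first $\min\{c_i,|T_i|\}$ vertices of each $T_i$ in order, each time choosing freely one of $\Sigma_{i-1},\Sigma_{i+1}$ and taking its first color not yet used on $T_i$. Then this precoloring extends to a $k$-coloring of $T_0\cup\dots\cup T_4$.
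\end{lemma}
\begin{proof}
Consecutive cliques use different lists, so the precoloring is proper. We color the other vertices of each clique in order. Let $v$ be, say, vertex number $c_0+j$ of $T_0$, where $j\ge1$.

The set $N_{T_1}(v)$ is an initial segment of $T_1$. With the first $c_0+j$ vertices of $T_0$ it forms a clique, of size at most $k-|\Sigma_3|=c_0+c_1$. Hence $|N_{T_1}(v)|\le c_1-j$. So $N_{T_1}(v)$ is precolored, and it avoids the last $x$ colors of $\Sigma_0$ and the last $y$ colors of $\Sigma_2$, where $x+y\ge j$. Likewise $N_{T_4}(v)$ is precolored and avoids the last $x'$ colors of $\Sigma_0$ and the last $y'$ colors of $\Sigma_3$, where $x'+y'\ge j$.

Therefore at least $\min\{x,x'\}+y+y'\ge j$ colors appear on no precolored neighbor of $v$. Only $j-1$ other neighbors of $v$ have been colored, so a color is available.
\end{proof}

\section{Graphs with an induced $C_7$}\label{sec:C7}

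In this section indices are taken modulo $7$, and we suppose that $x_0-x_1-\dots-x_6-x_0$ is a hole of $G$.

A vertex whose neighborhood on a $7$-hole is one vertex or one edge creates a $P_7$. Any other non-empty neighborhood cuts the hole into paths of odd length, since there is no even hole. So a vertex off a $7$-hole has $0$, $3$, $5$ or $7$ neighbors on it, and $V(G)$ is partitioned into the following sets:
\begin{itemize}
\item $L_i$, consisting of $x_i$ and the vertices whose neighbors on the hole are $x_{i-1},x_i,x_{i+1}$;
\item $Y_i$, the vertices whose neighbors on the hole are $x_i,x_{i+3},x_{i+4}$;
\item $Z_i$, the vertices whose neighbors on the hole are $x_{i-2},\dots,x_{i+2}$;
\item $U$ and $O$, the vertices complete and anticomplete to the hole, respectively.
\end{itemize}
The sets $L_i,Y_i,Z_i,U$ are cliques. Replacing $x_i$ by another vertex of $L_i$ gives a $7$-hole, and no two of $0,3,5,7$ are consecutive. So every vertex outside $L_i$ is complete or anticomplete to $L_i$. Put $Y=\bigcup_iY_i$ and $Z=\bigcup_iZ_i$.

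\begin{lemma}\label{lem:C7}
$U=O=\emptyset$, and up to symmetry one of the following holds.
\begin{itemize}
\item[$(1)$] $K=Y\cup Z$ is a clique and equals $Y_0\cup Y_3\cup Z_1\cup Z_2\cup Z_5$.
\item[$(2)$] $Y=Y_0$ and $Z=Z_0\cup Z_1$. The sets $Y_0,Z_0$ are non-empty, anticomplete to each other and complete to $Z_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Two vertices with non-adjacent common neighbors are adjacent. Thus $U$ is complete to $Y\cup Z$, $Y_0$ is complete to $Y_{\pm3}\cup Z_{\pm1}\cup Z_{\pm2}$, and $Z_0$ is complete to $Z_{\pm1}\cup Z_{\pm3}$. For the same reason $Z_0$ is complete to $Z_2$; but an edge between them forms a $C_4$ with $x_4x_5$, so one of $Z_0,Z_2$ is empty.

Let $y\in Y_0$ and $v\in Y_1\cup Y_2\cup Z_3\cup Z_0$. Then $yv\notin E(G)$, as otherwise $yv$ forms a $C_4$ with an edge of the hole. Moreover:
\begin{itemize}
\item if $v\in Y_1$, then $x_2-x_3-y-x_0-x_6-x_5-v$ is a $P_7$;
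\item if $v\in Y_2$, then $y-x_3-x_2-v-x_6-x_0-y$ is a $C_6$;
\item if $v\in Z_3$, then $y-x_0-x_6-x_5-v-x_3-y$ is a $C_6$.
\end{itemize}
So the only non-adjacent vertices in $Y\cup Z\cup U$ are $y\in Y_i$ and $z\in Z_i$, for some $i$.

By Lemma~\ref{lem:min}, a component of $O$ would have two such neighbors, say with $i=0$. A path between them through $O$ forms an even hole with $y-x_0-z$ or with $y-x_3-x_2-z$. Hence $O=\emptyset$. Now the vertices of $U$ are universal, so $U=\emptyset$.

The indices of non-empty sets thus obey three rules: two $Y$-indices differ by $\pm3$, two $Z$-indices do not differ by $\pm2$, and a $Y$-index and a $Z$-index do not differ by $\pm3$. If some $Y_i$ and $Z_i$ are both non-empty, these rules give (2). Otherwise $K$ is a clique. If $Y\ne\emptyset$, we may assume that the $Y$-indices are $0$ alone, or $0$ and $3$; the $Z$-indices then lie in $\{1,2,5\}$, after a reflection if necessary. If $Y=\emptyset$, the second rule puts them in a rotation of $\{1,2,5\}$. This gives (1).
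\end{proof}

\begin{lemma}\label{lem:noC7}
$G$ has no induced $C_7$.
\end{lemma}
\begin{proof}
We exclude the two outcomes of Lemma~\ref{lem:C7}.

\medskip
\noindent{\bf Outcome (1).} Note that $K$ is complete to $L_0\cup L_3$. Given a $k$-coloring of $G'=G-(L_1\cup L_2)$, let $o$ be the number of colors common to $L_0$ and $L_3$. By Hall's theorem, the coloring extends to $L_1\cup L_2$ if and only if
\[o\le k-|L_1\cup L_2\cup Z_1\cup Z_2|.\]
Choose the coloring with $o$ minimum. It does not extend, so $o>s$. Also some color $\delta$ is missing from $L_0\cup L_3\cup K$. Otherwise $o$ would be the least value possible in any $k$-coloring of $L_0\cup L_3\cup K$, and a $k$-coloring of $G-L_5$ would show that the inequality holds.

Let $\alpha$ be common to $L_0$ and $L_3$. Swapping $\alpha$ and $\delta$ on one component of the subgraph with these colors cannot lower $o$. So a path in these colors joins $L_3$ to $L_0$. It avoids $K$, and hence has $\delta$ on $L_4$ and $L_6$ and $\alpha$ on $L_5$. This holds for every coloring with $o$ minimum and all such $\alpha,\delta$.

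At least $s$ colors are missing from the clique $L_3\cup L_4\cup N_K(L_4)$. Each of them appears on $L_5$, since otherwise it could replace $\delta$ on $L_4$. Likewise the colors missing from $L_0\cup L_6\cup N_K(L_6)$ appear on $L_5$. No color is missing from both cliques, since it would be missing from $L_0\cup L_3\cup K$ and so would appear on $L_4$. Hence $|L_5|\ge o+2s>3s$. But Lemma~\ref{lem:min}, applied to $x_5$, gives $|L_4|>s$. So the clique $L_4\cup L_5$ has more than $\omega$ vertices.

\medskip
\noindent{\bf Outcome (2).} Lemma~\ref{lem:min}, applied to $x_1,x_2,x_4,x_5$, shows that each of $L_0,L_2,L_3,L_4,L_5$ has more than $s$ vertices. As $Y\cup L_3\cup L_4$ is a clique, $2s+3\le4s$. So these five sets have at least three vertices each. Choose one vertex for each entry in the appropriate row below, and give it that color.
\[
\begin{array}{c|ccccccccc}
 &L_0&L_2&L_3&L_4&L_5&L_6&Y&Z_0&Z_1\\\hline
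Z_1=\emptyset&2,3,4&3,4,5&2&4,5&2,3&5&1&1&\\
Z_1\ne\emptyset&3,4&4,5&2,3&1&3,4,5&&5&2&1
\end{array}
\]
This properly $5$-colors the chosen set $F$. The maximal cliques of $G$ are
\begin{gather*}
Z\cup L_6\cup L_0,\quad Z\cup L_0\cup L_1,\quad Z\cup L_1\cup L_2,\quad Z_1\cup L_2\cup L_3,\\
Y\cup L_3\cup L_4,\quad L_4\cup L_5,\quad Z_0\cup L_5\cup L_6,\quad Y\cup Z_1\cup L_0,
\end{gather*}
and also $Y\cup Z_1\cup L_3$ if $Z_1\neq\emptyset$. Each contains at least four vertices of $F$. Thus $\chi(G)\le5+\ceil{\frac54(\omega-4)}=k$, a contradiction.
\end{proof}

\section{Wreaths}\label{sec:wreath}

From now on, \emph{every hole of $G$ has length five}. Statements made for particular indices also hold after any rotation or reflection of $\mathbb Z_5$.

\begin{definition}[Wreaths]
A \emph{wreath} is a set $B$ partitioned into non-empty \emph{bags} $B_0,\dots,B_4$ such that, for every $i$,
\begin{itemize}
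\item $B_i$ is anticomplete to $B_{i+2}$;
\item each vertex of $B_i$ has neighbors in both $B_{i-1}$ and $B_{i+1}$;
\item $B_i\cup B_{i+1}$ is connected.
\end{itemize}
The \emph{support} $\supp(R)$ of a vertex or set $R$ outside $B$ is the set of $i$ such that $R$ has a neighbor in $B_i$. We call $R$ \emph{narrow} if $\supp(R)\subseteq\{i,i+1\}$ for some $i$.
\end{definition}

In this section $B$ is an arbitrary wreath.

\begin{lemma}\label{lem:across}
The following hold.
\begin{itemize}
\item[$(1)$] An induced path from $B_4$ to $B_1$ whose interior is disjoint from and anticomplete to $B_2\cup B_3$ has length two. Every vertex of $B$ is on a hole meeting all five bags.
\item[$(2)$] If $R$ is connected, disjoint from $B$, and $\supp(R)\subseteq\{0,1\}$, then $N_{B_0}(R)$ is complete to $N_{B_1}(R)$.
\end{itemize}
\end{lemma}
\begin{proof}
Any $x\in B_4$ and $y\in B_1$ are joined by a path through $B_2\cup B_3$, of length at least three. This gives (1). If $x\in N_{B_0}(R)$ and $y\in N_{B_1}(R)$ are non-adjacent, then a path through $R$ and a path through $B_2\cup B_3\cup B_4$ form a hole of length at least six.
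\end{proof}

A \emph{pair} is a set of two non-adjacent vertices in one bag. A pair $\{t,t'\}\subseteq B_i$ \emph{points to} $B_{i+\varepsilon}$, where $\varepsilon=\pm1$, if
\begin{itemize}
\item $t$ and $t'$ have a common neighbor in $B_{i-\varepsilon}$, and
\item $N_{B_{i+\varepsilon}}(t)$ and $N_{B_{i+\varepsilon}}(t')$ are disjoint and their union is a clique.
\end{itemize}
This union is the \emph{target} of the pair.

\begin{lemma}\label{lem:pair}
Every pair points to exactly one bag. No two edges between consecutive bags induce a $2K_2$.
\end{lemma}
\begin{proof}
A pair $\{t,t'\}\subseteq B_0$ cannot have common neighbors in both $B_4$ and $B_1$. Say it has none in $B_1$. A path from $t$ to $t'$ through $B_3\cup B_4$ extends at each end into $B_1$ to an induced path or a hole. So it has length at most three, and is a path through $B_4$. It forms a hole with a path through $B_1\cup B_2$, whose length is at least three. So the two lengths are two and three.

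In particular, every pair is joined by a path through either neighboring bag. Suppose edges $td,t'd'$ with $t,t'\in B_0$ and $d,d'\in B_1$ induce a $2K_2$. Joining $t,t'$ through $B_4$ and $d,d'$ through $B_2$ gives a hole of length at least six. This proves the second statement. For the pair above, it shows that $N_{B_1}(t)$ is complete to $N_{B_1}(t')$, and then both are cliques.
\end{proof}

\begin{lemma}\label{lem:basic}
Every bag is $P_4$-free. If a pair $\{t,t'\}\subseteq B_0$ points to $B_1$ and has target $S$, then the following hold.
\begin{itemize}
\item[$(1)$] A common neighbor of $t,t'$ in $B_0$ is complete or anticomplete to $S$.
\item[$(2)$] No vertex of $S$ is in a pair pointing to $B_2$.
\item[$(3)$] No neighbor of $t$ in $B_4$ is in a pair pointing to $B_3$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a\in B_4$ be a common neighbor of $t,t'$, and let $d\in N_{B_1}(t)$ and $d'\in N_{B_1}(t')$ be arbitrary.

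(1) A common neighbor of $t,t'$ that is adjacent to just one of $d,d'$ lies on a $C_4$.

(2) Suppose $\{d,y\}$ points to $B_2$. Then $y\notin S$. With $c\in N_{B_2}(d)$ and $c'\in N_{B_2}(y)$, the path $t'-a-t-d-c-c'-y$ is a $P_7$.

(3) Suppose $\{u,u'\}\subseteq B_4$ points to $B_3$ and $tu\in E(G)$. Take $e\in N_{B_3}(u)$ and $e'\in N_{B_3}(u')$. Since $d'-d-t-u-e-e'-u'$ is not a $P_7$, we have $tu'\in E(G)$. Similarly $t'u\in E(G)$, and so $t'u'\notin E(G)$. Now $t'-d'-d-t-u'-e'-e$ is a $P_7$.

Finally, suppose a bag contains a $P_4$. Its ends form a pair, so we may assume it is $t-x-x'-t'$. If $dx'\in E(G)$, then $ax'\notin E(G)$, and $a-t'-x'-d$ contradicts Lemma~\ref{lem:across}(1). So $dx'\notin E(G)$, and similarly $d'x\notin E(G)$. The path $t-x-x'-t'-d'$, continued into $B_2$ and $B_3$, is not a $P_7$, so $d'x'\in E(G)$. Similarly $dx\in E(G)$. Then $x-x'-d'-d-x$ is a $C_4$.
\end{proof}

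\begin{lemma}\label{lem:narrow}
Let $R$ be a connected set of narrow vertices outside $B$. If $R$ is not narrow, then up to symmetry it contains an edge $uv$ with $\supp(u)=\{4,0\}$ and $2\in\supp(v)$.
\end{lemma}
\begin{proof}
Let $r_1-\dots-r_m$ be a shortest path in $R$ that is not narrow. It is induced and $m\ge2$. By minimality we may assume that $0\in\supp(r_1)$ and $2\in\supp(r_m)$, and then the support of the interior lies in $\{1\}$. If $4\notin\supp(r_1)$ and $3\notin\supp(r_m)$, extending the path into $B_0$ and $B_2$ contradicts Lemma~\ref{lem:across}(1).

So by symmetry $\supp(r_1)=\{4,0\}$, and the interior has empty support. Suppose $m\geq3$. Join $r_1$ to $r_m$ through $B_0\cup B_1\cup B_2$ if $3\in\supp(r_m)$, and through $B_2\cup B_3\cup B_4$ otherwise. This path has length at least four and closes a hole of length at least six.
\end{proof}

\section{Frames and their attachments}\label{sec:frame}

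Choose a hole $H$ for which the set $U$ of vertices complete to $H$ is smallest. Note that $U$ is a clique. Call a wreath \emph{admissible} if every vertex with neighbors in all five bags is in $U$. By the choice of $H$, $U$ is then complete to every hole that meets all five bags. So \emph{$U$ is complete to every admissible wreath}, by Lemma~\ref{lem:across}(1).

\begin{definition}[Frames]
A \emph{circular partition} is a partition $(V_0,\dots,V_4)$ of $V(G)\setminus U$ with $V_i$ anticomplete to $V_{i+2}$ for all $i$. A \emph{frame} is a wreath that, for some circular partition, is maximal subject to $B_i\subseteq V_i$ for all $i$.
\end{definition}

Clearly frames are admissible.

\subsection{Existence}

\begin{lemma}\label{lem:exist}
$G$ has a frame.
\end{lemma}
\begin{proof}
The hole $H$ is an admissible wreath with one-vertex bags. Enlarge it to a maximal admissible wreath $B$ with connected bags. Put $W=V(G)\setminus(B\cup U)$.

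\medskip
\noindent(i) \emph{Every vertex of $W$ is narrow.}

Since $B_i$ is connected, Lemma~\ref{lem:across}(1) shows that any $x\in B_{i-1}$ and $y\in B_{i+1}$ have a common neighbor in $B_i$. So a support containing $i-1$ and $i+1$ contains $i$. Hence every support is narrow, or is three consecutive indices, or is $\mathbb Z_5$. The last case does not occur in $W$.

A vertex with support $\{i-1,i,i+1\}$ can be added to $B_i$. The larger wreath is admissible, because a vertex with neighbors in four old bags has neighbors in all five. This contradicts maximality.

\medskip
\noindent(ii) \emph{The ends of an edge in $W$ have nested supports, or have supports $\{i\}$ and $\{i+2,i+3\}$ for some $i$.}

Supports $\{i\}$ and $\{i+1\}$ would give a $C_4$, by Lemma~\ref{lem:across}(2). So consider an edge $uv$ that is not narrow. By Lemma~\ref{lem:narrow} we may assume $\supp(u)=\{4,0\}$ and $2\in\supp(v)$. If $\supp(v)=\{1,2\}$, add $u$ to $B_0$ and $v$ to $B_1$. If $\supp(v)=\{2,3\}$, add $u$ to $B_4$ and $v$ to $B_3$. Three bags are unchanged, so by (i) the larger wreath is admissible. This contradicts maximality. Thus $\supp(v)=\{2\}$.

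\medskip
\noindent(iii) \emph{After a rotation, the second case of (ii) occurs only for $i\in\{0,2\}$.}

It suffices to show that it does not occur for both $i=0$ and $i=1$. Suppose $pq,p'q'$ are edges in $W$, where $p,q,p',q'$ have supports $\{0\},\{2,3\},\{1\},\{3,4\}$, respectively. By (ii) they induce a $2K_2$. Joining $q,q'$ through $B_3$ and $p,p'$ through $B_0\cup B_1$ gives a hole of length at least seven.

\medskip
\noindent(iv) \emph{No vertex of $W$ has empty support.}

Let $O$ be a component of the set of such vertices. By Lemma~\ref{lem:min}, it has non-adjacent neighbors $p,q$, with $p\notin U$. Take a path $p-o-o'-\cdots$ from $p$ to $q$ through $O$; possibly $o'=q$. If $q\notin U$, this path is narrow by Lemma~\ref{lem:narrow}.

So we may assume that $p$ has a neighbor $x\in B_0$, that $\supp(p)\subseteq\{0,1\}$, and that $o'\in U$ or $\supp(o')\subseteq\{0,1\}$. Now $o'x\notin E(G)$, as there is no $C_4$. Hence $o'\notin U$, and $o'-o-p-x$ continues through $B_4,B_3,B_2$ to a $P_7$.

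\medskip
Let $V_i$ consist of $B_i$ and the vertices of $W$ with the supports listed below.
\[
\begin{array}{c|c|c|c|c}
V_0&V_1&V_2&V_3&V_4\\\hline
\{4,0\}&\{0\},\{1\},\{2\},\{0,1\},\{1,2\}&\{2,3\}&\{3\},\{3,4\}&\{4\}
\end{array}
\]
By (i)--(iv) this is a circular partition. So $B$ extends to a frame.
\end{proof}

\subsection{Vertices outside a frame}

Let $B$ be any frame. A vertex outside $B\cup U$ that is adjacent to both vertices of a pair is called a \emph{hat} on that pair.

\begin{lemma}\label{lem:hat}
$U=\emptyset$, and every vertex outside $B$ is a hat. A hat on a pair in $B_i$ pointing to $B_{i+\varepsilon}$ has support $\{i,i-\varepsilon\}$. Adjacent hats have the same support.
\end{lemma}
\begin{proof}
Let $(V_0,\dots,V_4)$ be a circular partition for which $B$ is maximal, and put $W=V(G)\setminus(B\cup U)$. A vertex of $W\cap V_i$ with neighbors in $B_{i-1}$ and $B_{i+1}$ could be added to $B_i$. So all vertices of $W$ are narrow. An edge $uv$ as in Lemma~\ref{lem:narrow} has $u\in V_0,v\in V_1$ or $u\in V_4,v\in V_3$, and in both cases $u,v$ could be added to $B$. So every connected subset of $W$ is narrow. We claim the following.

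\medskip
\noindent$(*)$ \emph{If a connected set $R\subseteq W$ has non-adjacent neighbors $t,t'\in B$, then $\{t,t'\}$ is a pair and $R$ contains a hat on it. If this pair lies in $B_0$ and points to $B_1$, then $\supp(R)=\{4,0\}$.}

\medskip
By Lemma~\ref{lem:across}(2), $\{t,t'\}$ is a pair, say in $B_0$ and pointing to $B_1$, and $R$ has no neighbor in $B_1$. A path from $t$ to $t'$ through $R$ forms a hole with a path of length three through $B_1$. So it has length two. Its middle vertex is adjacent to a common neighbor of $t,t'$ in $B_4$. This proves $(*)$, and with it the last two statements of the lemma.

Since $U$ is complete to $B$, it is complete to every hat. Suppose $R$ is a component of the set of non-hats in $W$. By $(*)$, $N_B(R)$ is a clique. As $N(R)$ is not a clique, it contains a hat $r$ and a vertex $p\notin U$ non-adjacent to $r$. Take a path $r-r_1-r_2-\cdots$ from $r$ to $p$ through $R$; possibly $r_2=p$.

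Say $r$ is a hat on $\{t,t'\}\subseteq B_0$, pointing to $B_1$. As $r_1$ is not a hat, we may assume $tr_1\notin E(G)$. Then $r_2-r_1-r-t$ is an induced path. If $r_2\in B$, this contradicts $(*)$ for the set $\{r,r_1\}$. Otherwise $\{r,r_1,r_2\}$ has support $\{4,0\}$, and the path continues through $B_1,B_2,B_3$ to a $P_7$.

So all vertices of $W$ are hats. The vertices of $U$ are now universal, and hence $U=\emptyset$.
\end{proof}

Let $J_j$ be the set of hats on pairs that have a common neighbor in $B_j$. Thus a hat on a pair in $B_0$ pointing to $B_1$ is in $J_4$.

\begin{lemma}\label{lem:hatclique}
Let $r$ be a hat on a pair $\{t,t'\}\subseteq B_0$ pointing to $B_1$. Then the following hold.
\begin{itemize}
\item[$(1)$] $N_{B_0}(r)$ is complete to $B_4$, and every hat in $J_4$ has support $\{4,0\}$.
\item[$(2)$] $r$ is adjacent to every other neighbor of $t$ in $B_0\cup J_4$.
\item[$(3)$] $B_4\cup J_4$ is a clique.
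\end{itemize}
\end{lemma}
\begin{proof}
Let $d\in N_{B_1}(t)$ and $d'\in N_{B_1}(t')$.

(1) Let $x$ be a vertex of $B_4$ or a hat with support $\{3,4\}$. Continue $t'-r-t-d$ by a path from $d$ to $x$ through $B_2\cup B_3$. If $xt\notin E(G)$, the result contains a $P_7$, $C_6$ or $C_7$. So no hat has support $\{3,4\}$, and $t$ is complete to $B_4$. So is $t'$, and hence $B_4\cup\{r\}$ is a clique. Now apply Lemma~\ref{lem:across}(2) to $\{r\}$.

(2) Let $x\ne r$ be such a neighbor, with $xr\notin E(G)$. Then $xt'\notin E(G)$. By (1), $x$ and $t'$ have a common neighbor in $B_4$, so $xd'\notin E(G)$. Now $x-t-r-t'-d'$ continues through $B_2,B_3$ to a $P_7$.

(3) It remains to consider a hat $r'\in J_4$ non-adjacent to $r$. By (1) it is a hat on a pair $\{u,u'\}\subseteq B_0$. By (2), $r'$ is anticomplete to $\{t,t'\}$ and $r$ is anticomplete to $\{u,u'\}$. By (2) again, $u$ is anticomplete to $\{t,t'\}$. By (1), both $\{t,u\}$ and $\{t',u\}$ point to $B_1$. For $b\in N_{B_1}(u)$, the path $t'-r-t-d-b-u-r'$ is a $P_7$.
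\end{proof}

From now on we put $V_i=B_i\cup J_i$. By the last two lemmas this is a circular partition of $V(G)$, and \emph{either $V_i=B_i$ or $V_i$ is a clique}.

\section{Frames without twists}\label{sec:twist}

\begin{definition}[Twists]
Let a pair $\{t,t'\}\subseteq B_i$ point to $B_j$. If $w\in B_i$ is adjacent to $t$ and $t'$ and anticomplete to their target, then $(w;t,t')$ is a \emph{twist} between $B_i$ and $B_j$, with \emph{center} $w$.
\end{definition}

By Lemma~\ref{lem:basic}(1), it suffices that $w$ have one non-neighbor in the target.

\subsection{Removing twists}

\begin{lemma}\label{lem:untwist}
Some frame has no twist.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exist} we may assume that some frame has a twist. Choose a frame and two bags with a twist between them, say $B_0$ and $B_1$, so that $|B_0\cup B_1|$ is minimum.

\medskip
\noindent(i) \emph{Each of the two bags of a twist contains a pair pointing to the other, and one of them is disconnected.}

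Let $(w;t,t')$ be a twist in $B_0$ with target $S\subseteq B_1$, and let $d\in N_{B_1}(t)$. Any $y\in N_{B_1}(w)$ is outside $S$, and is anticomplete to $S$ because there is no $C_4$. By Lemma~\ref{lem:basic}(2), the pair $\{y,d\}$ points to $B_0$. Its target contains $w$ and $t$.

Suppose $z$ is universal in $B_1$. Then $z\notin S$, as $z$ is adjacent to $y$. So $(z;y,d)$ is a twist. By the previous paragraph applied to this twist, a neighbor of $z$ in $B_0$ is a non-neighbor of $w$. Thus $w$ is not universal in $B_0$. If $B_0$ also had a universal vertex, the same argument would show that the center $z$ is not universal in $B_1$. So one of the bags has no universal vertex. It is disconnected by Lemmas~\ref{lem:wolk} and~\ref{lem:basic}. This proves (i).

\medskip
By symmetry, assume that $B_1$ is disconnected and that $\{t,t'\}\subseteq B_0$ points to $B_1$. Let $C$ be the component of $B_1$ containing the target, and put $C'=B_1\setminus C$, $D=N_{B_0}(C)$ and $D'=N_{B_0}(C')$.

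\medskip
\noindent(ii) \emph{Every pair $\{x,y\}$ with $x\in C$ and $y\in C'$ points to $B_0$.}

For $x$ in the target this is Lemma~\ref{lem:basic}(2). Suppose it holds for $x$ but not for a neighbor $x'\in C$ of $x$. Take a common neighbor $a\in B_0$ of $x',y$ and a common neighbor $c\in B_2$ of $x,y$. Then $a-x'-x-c$ contradicts Lemma~\ref{lem:across}(1). This proves (ii).

\medskip
Hence $D,D'$ partition $B_0$ and are complete to each other. Moreover, $B_4$ is complete to $B_0$. Indeed, let $g\in B_4$ have a neighbor $x$ in one of $D,D'$. Take $x'$ in the other set and $y\in N_{B_1}(x')$. The path $g-x-x'-y$ is not induced, by Lemma~\ref{lem:across}(1), so $gx'\in E(G)$. Applying this twice gives the claim. As $t,t'\in D$, the set $B_4\cup D'$ is a clique.

\medskip
\noindent(iii) \emph{$B_2$ is a clique, and therefore so is $V_2$.}

Let $\{c,c'\}\subseteq B_2$ be a pair. By (ii), every vertex of $B_1$ is in a pair pointing to $B_0$. So by Lemma~\ref{lem:basic}(2), $\{c,c'\}$ points to $B_3$. Let $b\in B_1$ be a common neighbor of $c,c'$, and let $\{b,b'\}$ point to $B_0$. We may assume $b'c'\notin E(G)$. Take $f\in N_{B_3}(c')$, $g\in N_{B_4}(f)$ and $x\in N_{B_0}(b')$. Then $c,b,c',f,g,x,b'$ induce a $P_7$ or a $C_7$. This proves (iii).

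\medskip
Neither $B_0$ nor $B_1$ is a clique, so $V_0=B_0$ and $V_1=B_1$. We now move $C'$ and $D'$ to the other side of the circle:
\[(D,\ C,\ V_2,\ V_3\cup C',\ V_4\cup D').\]
This is a circular partition. A hole through $t$ that meets all bags of $B$ still meets all five parts, so it extends to a frame $B'$ for the new partition.

The bag $B'_2\subseteq V_2$ is a clique. The bag $B_4'$ is also a clique. Indeed, its vertices have neighbors in $D$, so any hat of $B$ in it is a hat on a pair in $B_0$. Such a pair lies in $D$, so the hat is complete to $D'$, and Lemma~\ref{lem:hatclique}(3) applies.

By (i), a twist of $B'$ could only be between $B'_0$ and $B'_1$. But $|B'_0\cup B'_1|\le|D\cup C|<|B_0\cup B_1|$. So $B'$ has no twist.
\end{proof}

\subsection{Tops and leaves}

Fix a frame $B$ with no twist. A \emph{leaf} is a vertex that belongs to a pair. All other vertices are \emph{tops}. The set $T_i$ of tops in $V_i$ contains $J_i$ and consists of the vertices universal in $V_i$.

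\begin{lemma}[Structure of $G$]\label{lem:structure}
The following hold.
\begin{itemize}
\item[$(1)$] The target of a pair in $B_0$ pointing to $B_1$ lies in $T_1$ and is complete to $B_2$.
\item[$(2)$] Leaves in different bags are non-adjacent.
\item[$(3)$] If $t\in V_0$ is a leaf and $x\in N_{V_0}(t)$, then one of $t,x$ dominates the other. In particular, each vertex of $T_0$ dominates each leaf in $V_0$.
\item[$(4)$] There is no induced path $p-x-y-q$ with $p\in V_4$, $x,y\in T_0$ and $q\in V_1$. Hence the vertices of $T_0$ have nested neighborhoods in $T_4\cup T_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let the pair be $\{t,t'\}$, with $d\in N_{B_1}(t)$ and $d'\in N_{B_1}(t')$. Suppose $d$ is in a pair $\{d,y\}$. This pair points to $B_0$ by Lemma~\ref{lem:basic}(2), and $yt'\notin E(G)$. A neighbor $w\in B_0$ of $y$ is adjacent to $t$ but not to $d$, and hence not to $d'$. If $wt'\in E(G)$, then $(w;t,t')$ is a twist. Otherwise $yd'\in E(G)$, because $wy$ and $t'd'$ do not induce a $2K_2$; and then $(d';y,d)$ is a twist. So the target lies in $T_1$.

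Let $c\in B_2$ and $x\in N_{B_1}(c)$, where we may assume $xt\notin E(G)$. Lemma~\ref{lem:across}(1), applied to $t-d-x-c$ and then to $t'-d'-d-c$, shows that $c$ is adjacent to $d$ and $d'$.

(2) Suppose leaves in $B_0$ and $B_4$ are adjacent. By (1), their pairs point to $B_1$ and $B_3$, respectively. This contradicts Lemma~\ref{lem:basic}(3).

(3) Here $V_0=B_0$. We first show that $N[t]\cap B$ and $N[x]\cap B$ are nested. If not, $B$ contains an induced path $p-t-x-q$. The ends are not both in $B_0$, by Lemma~\ref{lem:basic}. They are not both in $B_4\cup B_1$, by (2) and Lemma~\ref{lem:across}(1). If $p\in B_0$, then $x$ is a leaf too. So by symmetry we may assume $q\in B_0$ and $p\in B_1$.

As there is no twist, $x$ is complete to the target of $\{t,q\}$. Since $xp\notin E(G)$, this pair points to $B_4$. For $a\in N_{B_4}(q)$, the path $a-x-t-p$ contradicts Lemma~\ref{lem:across}(1).

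If $N[x]\cap B\subseteq N[t]$, then $x$ is a leaf too. So we may assume $N[t]\cap B\subseteq N[x]$. Any hat $r$ adjacent to $t$ is a hat on a pair $\{u,u'\}\subseteq B_0$. If $t$ is adjacent to both $u$ and $u'$, then so is $x$, and $rx\in E(G)$. Otherwise $r$ is a hat on a pair containing $t$, and $rx\in E(G)$ by Lemma~\ref{lem:hatclique}(2). Thus $x$ dominates $t$.

(4) A hat in $J_4$ with support $\{4,0\}$ is on a pair in $B_0$, and so is complete to $T_0$. One with support $\{3,4\}$ is anticomplete to $V_0$. So $p$ is not a hat, and neither is $q$. Now Lemma~\ref{lem:across}(1) applies.
\end{proof}

\section{Coloring the graph}\label{sec:color}

For a leaf $t\in V_i$, put $N^+(t)=N_{V_{i+1}}(t)$ and $N^-(t)=N_{V_{i-1}}(t)$. By Lemma~\ref{lem:structure}(2), these sets consist of tops, so they are cliques.

\begin{lemma}\label{lem:leaf}
Let $t,t'\in V_0$ be leaves. Then $|N^+(t)|>s$ and $|N^-(t)|>s$. If $\{t,t'\}$ is a pair pointing to $B_1$, then $N^+(t)$ and $N^+(t')$ partition its target. Otherwise they are nested.
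\end{lemma}
\begin{proof}
Choose $v\in V_0$ of least degree among the vertices dominated by $t$, including $t$ itself. Then $v$ is a leaf. By Lemma~\ref{lem:structure}(3), all its neighbors in $V_0$ dominate it. So $N(v)\setminus V_1$ and $N(v)\setminus V_4$ are cliques, and Lemma~\ref{lem:min} gives the bounds.

If $\{t,t'\}$ points to $B_1$, then neither vertex is complete to $B_1$. By Lemma~\ref{lem:hatclique}(1), neither has a neighbor in $J_1$, which gives the partition. If $\{t,t'\}$ points to $B_4$ and the two sets are not nested, then paths of length three through $T_1$ and through $B_4$ form a $C_6$. If $t,t'$ are adjacent, use Lemma~\ref{lem:structure}(3).
\end{proof}

We say that $i\to j$ is a \emph{split}, with \emph{tail} $i$ and \emph{head} $j$, if some pair in $B_i$ points to $B_j$. For a split, let $X$ be the union of all these pairs and $S$ the union of their targets.

\begin{lemma}[Splits]\label{lem:split}
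Let $0\to1$ be a split. Then the following hold.
\begin{itemize}
\item[$(1)$] No other split has head $0$, $1$ or $2$. In particular, there are at most two splits.
\item[$(2)$] $S\subseteq T_1$, $S$ is complete to $T_0\cup V_2$, and $|S|<3s$.
\item[$(3)$] $S$ has a partition $(Q_1,Q_2,E)$ with $|Q_1|=|Q_2|=s$ and $|E|<s$, with the following properties. For $t\in X$, the set $N^+(t)$ contains one of $Q_1,Q_2$ and is disjoint from the other, and both cases occur. For every other leaf $t\in V_0$, it contains both.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:structure} and~\ref{lem:leaf}, $S\subseteq T_1$, $S$ is complete to $T_0\cup B_2$, and $|S|>2s$.

(1) As $S$ is complete to $B_2$, $2\to1$ is not a split. The set $S'$ of a split with head $0$ or $2$ would give a clique $S\cup S'$ of size more than $4s$.

(2) We first show that $J_2=\emptyset$. By (1), any $r\in J_2$ is a hat on a pair $\{u,u'\}\subseteq B_3$ pointing to $B_4$. A vertex $e\in N_{B_4}(u)$ is complete to $B_0$, by Lemma~\ref{lem:structure}(1). Take a pair $\{t,t'\}\subseteq B_0$ pointing to $B_1$, with $d\in N^+(t)$ and $d'\in N^+(t')$. Then $u'-r-u-e-t-d-d'$ is a $P_7$. So $S$ is complete to $V_2$.

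It remains to find a clique of size more than $s$ that is complete to $S$. If $V_4$ contains a leaf $u$, take $N^+(u)\subseteq T_0$. Otherwise $V_4$ is a clique. Then adjacent vertices of $V_3$ have nested closed neighborhoods in $V_3\cup V_4$; if one of them is a leaf, this is Lemma~\ref{lem:structure}(3). So for $v\in V_3$ with the fewest neighbors in $V_3\cup V_4$, the set $N(v)\setminus V_2$ is a clique. By Lemma~\ref{lem:min}, $|N_{V_2}(v)|>s$. This set is complete to both $v$ and $S$, so it is a clique.

(3) By Lemma~\ref{lem:leaf}, the sets $N^+(t)$ with $t\in X$ lie in $S$, have more than $s$ vertices, and are pairwise nested or disjoint. Each is disjoint from another. Since $|S|<3s$, exactly two of them are minimal, and each of the sets contains one of these two and is disjoint from the other. For a leaf $t\notin X$, the set $N^+(t)$ is nested with both minimal sets, so it contains both. Choose $Q_1$ and $Q_2$ inside the two minimal sets.
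\end{proof}

The next lemma chooses the vertices that will repeat the colors of $E$.

\begin{lemma}[Matching sets]\label{lem:match}
For each split $i\to i+\varepsilon$ one can choose a set $A\subseteq T_{i-\varepsilon}$ with $|A|=|E|$ so that the following hold.
\begin{itemize}
\item[$(1)$] For every leaf $t$, there is a split with $t\in X$ and $A\subseteq N(t)$.
\item[$(2)$] Each $T_j$ contains at most one set $E$ and at most one set $A$, and these are disjoint. It has an order as in Lemma~\ref{lem:ring} that begins with these sets, in whichever sequence we wish.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a split $0\to1$. Primes refer to the other split, if there is one.

\medskip
\noindent{\bf Case 1: no split has head $4$.} The sets $N^-(t)$, for leaves $t\in V_0$, are nested. The smallest one, $L$, has more than $s$ vertices and is complete to $T_0$. By Lemma~\ref{lem:structure}(4), a neighbor in $T_3$ of a vertex of $T_4\setminus L$ is complete to $L$. So $T_4$ has an order as in Lemma~\ref{lem:ring} that begins with $L$. Let $A$ be its first $|E|$ vertices.

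\medskip
\noindent{\bf Case 2: $3\to4$ is a split.} Then $S'$ is complete to $V_0$. Take any $A\subseteq Q'_1$ of size $|E|$.

\medskip
In these two cases all leaves of $V_0$ are in $X$ and are complete to $A$.

\medskip
\noindent{\bf Case 3: $0\to4$ is a split.} Suppose $t\in X\setminus X'$ and $t'\in X'\setminus X$. By Lemmas~\ref{lem:leaf} and~\ref{lem:split}(3), $N^+(t)\subsetneq N^+(t')$ and $N^-(t')\subsetneq N^-(t)$. So $t,t'$ have common neighbors in both $V_1$ and $V_4$, and are adjacent. This contradicts Lemma~\ref{lem:structure}(3). We may therefore assume $X\subseteq X'$.

Each vertex of $X$ is now complete to exactly one of $Q_1,Q_2$ and to exactly one of $Q_1',Q_2'$. Two vertices of $X$ that differ in the first choice form a pair pointing to $B_1$. Their sets $N^-$ are then nested, so they agree in the second choice. As both first choices occur, all of $X$ is complete to the same set, say $Q'_1$. Take $A\subseteq Q_1'$ and $A'\subseteq Q_1$ of the required sizes. Then $X$ is complete to $A$, and $X'\setminus X$ is complete to $A'$.

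\medskip
This proves (1). By Lemma~\ref{lem:split}(1), $T_j$ contains at most one set $E$. It contains at most one set $A$, since two would come from splits with consecutive heads. If $j$ is a head, then the sets $E$ and $A$ in $T_j$ are disjoint subsets of the corresponding set $S$. This set is complete to $T_{j-1}\cup T_{j+1}$, so its vertices may be listed first, in any order. If $j$ is not a head, use Case 1 or Lemma~\ref{lem:structure}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct a $k$-coloring of $G$, which is a contradiction.

\medskip
\noindent{\bf Step 1: Choose the lists.} Let $m_i$ be the total size of the sets $E$ of the splits with tail $i$, and put $u_i=k-\omega(T_{i+2}\cup T_{i-2})$. Note that $u_i\ge s$. We claim that $m_i\le u_i$. This is clear if at most one split has tail $i$. If $0\to1$ and $0\to4$ are both splits, then $S\cup T_2$ and $S'\cup T_3$ are cliques, so
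\[|T_2|+|T_3|\le2\omega-4s-m_0\le\omega-m_0.\]
This proves the claim. Also $\sum_im_i\le2s\le k\le5s\le\sum_iu_i$. So the $k$ colors can be divided into lists $\Sigma_i$ with $m_i\le|\Sigma_i|\le u_i$.

\medskip
\noindent{\bf Step 2: Color the tops.} Order the cliques $T_j$ as in Lemma~\ref{lem:match}(2). For each split with tail $i$, give both $E$ and $A$ the first $|E|$ colors of $\Sigma_i$. If a second split has the same tail, list its sets after those of the first, and give both of them the next $|E'|$ colors of $\Sigma_i$. This is the beginning of a precoloring allowed in Lemma~\ref{lem:ring}. So it extends to a $k$-coloring of all the tops.

\medskip
\noindent{\bf Step 3: Color the leaves.} Take the leaves in order of non-increasing degree. Let $t$ be the next one. By Lemma~\ref{lem:match}(1) and symmetry, we may assume that $t\in X$ and $A\subseteq N^-(t)$ for the split $0\to1$. The colored neighbors of $t$ in $V_0$ dominate $t$, by Lemma~\ref{lem:structure}(3). With $N^-(t)$ and $t$ they form a clique, so they and $N^-(t)$ use at most $\omega-1$ colors.

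The other neighbors of $t$ lie in $Q_j\cup E$ for one $j\in\{1,2\}$. The colors of $E$ already appear on $A\subseteq N^-(t)$, and $|Q_j|=s$. So at most $\omega-1+s=k-1$ colors appear on $N(t)$, and $t$ can be colored.
\end{proof}

\section{Concluding remarks}

The degree bound of Lemma~\ref{lem:min} is not used in Sections~\ref{sec:wreath}--\ref{sec:twist}. So Lemma~\ref{lem:structure} holds for every $(P_7,C_4,C_6,C_7)$-free graph with no clique cutset and no universal vertex. This may help with the question, raised in \cite{Penev}, of describing that class.

Huang, Zhou and Chang \cite{HZC} conjecture that $\chi\le\ceil{\frac54\omega}$ holds for all even-hole-free graphs. Our argument does not reach that far, since the construction of frames relies on the absence of $P_7$.

\begin{thebibliography}{99}
\bibitem{BPV19} V. Boncompagni, I. Penev and K. Vu\v{s}kovi\'c, Clique-cutsets beyond chordal graphs, \emph{J. Graph Theory} 91 (2019), 192--246.
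\bibitem{CCH18} K. Cameron, S. Chaplick and C. T. Ho\`ang, On the structure of (pan, even hole)-free graphs, \emph{J. Graph Theory} 87 (2018), 108--129.
\bibitem{CXX} R. Chen, B. Xu and Y. Xu, The optimal binding function for (cap, even hole)-free graphs, preprint.
\bibitem{CS23} M. Chudnovsky and P. Seymour, Even-hole-free graphs still have bisimplicial vertices, \emph{J. Combin. Theory Ser. B} 161 (2023), 331--381.
\bibitem{Dirac} G. A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.
\bibitem{HZC} S. Huang, Y. Zhou and Y. Chang, The optimal chromatic bound for even-hole-free graphs without induced seven-vertex paths, arXiv:2602.04403 (2026).
\bibitem{KM19} T. Karthick and F. Maffray, Square-free graphs with no six-vertex induced path, \emph{SIAM J. Discrete Math.} 33 (2019), 874--909.
\bibitem{KMV09} T. Kloks, H. M\"uller and K. Vu\v{s}kovi\'c, Even-hole-free graphs that do not contain diamonds: a structure theorem and its consequences, \emph{J. Combin. Theory Ser. B} 99 (2009), 733--800.
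\bibitem{MPV} F. Maffray, I. Penev and K. Vu\v{s}kovi\'c, Coloring rings, \emph{J. Graph Theory} 96 (2021), 642--683.
\bibitem{Penev} I. Penev, The class of $(2P_3,C_4,C_6)$-free graphs, part I: $(2P_3,C_4,C_6)$-free graphs that contain an induced $C_7$ or an induced $T_0$, arXiv:2511.10889 (2025).
\bibitem{Wolk} E. S. Wolk, The comparability graph of a tree, \emph{Proc. Amer. Math. Soc.} 13 (1962), 789--795.
\end{thebibliography}

\end{document}
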